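# SINGULARITIES OF TAME TRANSLATION SURFACES

Claude

*Autonomous unpublished manuscript*

## Table of contents.

**Introduction: Motivations and contents.**

**I. Geometric theory of tame surfaces.**
I.1) Definitions. I.2) The realization theorems. I.3) Pasting along outlets. I.4) Surfaces with one end.

**II. Analytic theory of the ends.**
II.1) Ends without singularities. II.2) Ends of finite area.

**III. Realization on arbitrary surfaces.**
III.1) Decomposition into surfaces with one end. III.2) The general case. III.3) The case of finite area. III.4) Numerical data.

**Bibliography.**

# INTRODUCTION

## Historical motivation.

A holomorphic differential $\omega$ on a Riemann surface defines a flat metric $|\omega|$, for which a zero of order $k$ is a cone point of angle $2\pi(k+1)$. The realization problem asks which collections of singularities can occur on a given topological surface.

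On a closed surface of genus $g$ the orders add up to $2g-2$, and there is no other restriction (H. Masur and J. Smillie [Ma-Sm]). When poles are allowed, the residue theorem gives the only new obstruction (C. Boissy [Bo]). Q. Gendron and G. Tahar [Ge-Ta] determined which residues can be prescribed as well.

On an open surface the metric completion may also contain cone points of infinite angle. These are the logarithmic branch points studied by R. Nevanlinna [Ne]. Surfaces of finite topological type with finitely many of them are described by differentials with exponential singularities (K. Biswas and R. Pérez-Marco [Bi-PM1], [Bi-PM2]; F. Haiden, L. Katzarkov and M. Kontsevich [HKK]). A translation surface is called tame when all its singularities are cone points, of finite or infinite angle. Tame surfaces of infinite genus with prescribed Veech groups were built in [PSV] and [RM-Va].

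N. Fisher and C. Ramírez Maluendas [Fi-RM] recently studied the realization problem on the Loch Ness monster, the surface of infinite genus with one end. They realize prescribed singularity data there, including a single cone point of infinite angle. They leave open the case of the other surfaces of infinite type. They also conjecture that, when all ends are accumulated by genus, a tame structure without infinite angles must have infinitely many cone points ([Fi-RM], section 5 and Conjecture 5.1).

## Description of the article.

We solve the realization problem for tame translation structures on every orientable surface. We prescribe the zeros with their positions and orders, the number of infinite angles at each end, and the orders of the poles.

Outside the classical case of meromorphic differentials on a closed surface, there is exactly one obstruction: *every end which is not a puncture must be a limit of singularities* (Theorem I.2.1). We also solve the problem in finite area, where a second obstruction appears: no end can be planar (Theorem I.2.2).

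**Contents of part I.** We state the results, introduce the surgeries, and treat surfaces with one end.

**Contents of part II.** We establish the obstructions. The first one, and with it the conjecture of Fisher and Ramírez Maluendas, is a short consequence of a theorem of A. Huber. The main work of the article is to show that there are no others.

**Contents of part III.** We prove the two theorems. We then deduce the complete list of numbers of cone points of each angle that occur on a given surface (Theorem III.4.1).

# I. Geometric theory of tame surfaces.

## I.1) Definitions.

Surfaces are connected, oriented and second countable. They have no boundary unless we say so.

**Definition I.1.1 (Tame surface).** *A translation surface is a Riemann surface $S$ with a non-zero holomorphic differential $\omega$. We denote by $S^*$ its completion for the length metric $|\omega|$.*

*A point $x\in S^*-S$ is a logarithmic point if, for some $r>0$, the pointed ball $B(x,r)-\{x\}$ is contained in $S$ and is isomorphic to*
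$$
(\{\operatorname{Re}\zeta<\log r\},\ e^\zeta d\zeta),
$$
*the distance to $x$ being $|e^\zeta|$. The surface is tame if every point of $S^*-S$ is logarithmic.*

Thus cone points of finite angle belong to $S$, and those of infinite angle do not. The logarithmic points form a discrete subset of a separable metric space, so there are at most countably many.

Let $E(S)$ be the space of ends and $\widehat S=S\cup E(S)$ the end compactification. An end is *planar* if it has a neighborhood of genus zero. A *puncture* is an isolated planar end.

A logarithmic point $x$ is at positive distance from any compact set $K\subset S$. Its small pointed balls are connected, so they lie in a single component of $S-K$. In this way $x$ determines an end of $S$, and we say that $x$ *lies at* this end.

**Definition I.1.2 (Configuration).** *A configuration on a topological surface $S$ is a triple $(D,\mu,m)$ as follows.*

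*(1) The function $D:S\to\{0,1,2,\dots\}$ has closed discrete support.*

*(2) The function $\mu:E(S)\to\{0,1,2,\dots,\infty\}$ is non-zero on an at most countable set, denoted by $\operatorname{supp}\mu$.*

*(3) Let $\Sigma$ be the set of ends in the closure of $\operatorname{supp}D\cup\operatorname{supp}\mu$ in $\widehat S$. These are the singular ends. Then $m$ is a function $E(S)-\Sigma\to\{1,2,\dots\}$.*

*The configuration is realizable if $S$ has a tame translation structure with divisor of zeros $D$, with exactly $\mu(\varepsilon)$ logarithmic points at each end $\varepsilon$, and with a pole of order $m(\varepsilon)$ at each end $\varepsilon\notin\Sigma$.*

We use two facts from the topology of surfaces.

**(T1)** ([Ah-Sa], chapter I.) Every compact subset of a surface lies in the interior of a *canonical* subsurface. This means a compact connected subsurface such that each complementary component has non-compact closure and is bounded by a single circle. The circles can be chosen to avoid a given closed discrete set. By capping, the same holds in a surface with compact boundary, with a subsurface that contains the boundary.

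**(T2)** (Kerékjártó and Richards; [Ri], Theorem 1 and its proof.) Suppose that $S_1$ and $S_2$ have the same genus. Every homeomorphism $E(S_1)\to E(S_2)$ that matches the non-planar ends is induced by a homeomorphism $S_1\to S_2$.

Orientation causes no difficulty when we apply (T2), since we can replace a translation structure by its complex conjugate.

We also use the classical realization results. Let $g\geq1$, and let $k_i,m_j$ be positive integers with $\sum k_i-\sum m_j=2g-2$.

**(R)** ([Ma-Sm] when there are no poles, [Ge-Ta] otherwise.) There is a closed Riemann surface of genus $g$ with a differential whose zeros have orders $k_i$ and whose poles have orders $m_j$. The residues can be prescribed arbitrarily, provided that their sum is zero and that those at simple poles are non-zero.

## I.2) The realization theorems.

**Theorem I.2.1.** *A configuration $(D,\mu,m)$ on $S$ is realizable if and only if the following two conditions hold.*

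*(1) Every end outside $\Sigma$ is a puncture.*

*(2) If $\Sigma$ is empty, and $g$ is the genus of $S$, then*
$$
\sum D-\sum m=2g-2\qquad\text{and}\qquad\sum m\neq1 .
$$

When $\Sigma$ is empty and (1) holds, the compact space $E(S)$ is discrete. So $S$ is of finite type, and the sums in (2) are finite.

**Theorem I.2.2 (Finite area).** *A configuration on a non-compact surface $S$ is realizable with finite area if and only if $S$ has no planar end, $\mu=0$, and the support of $D$ accumulates at every end.*

## I.3) Pasting along outlets.

**Definition I.3.1 (Outlet).** *An outlet of a translation surface is a closed subset isomorphic to a closed Euclidean half-plane, or to the quotient of such a half-plane by a translation along its boundary. We denote by $h\geq0$ the height above its boundary.*

*Two outlets are opposite if they are modelled on half-planes with opposite inner normals and, in the case of half-cylinders, with the same group of translations.*

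**Examples.**

**1.** A simple pole of residue $c$ has a local coordinate in which $\omega=c\,dz/z$. A small closed pointed disk is an outlet. Opposite residues give opposite outlets.

**2.** Every neighborhood of a pole of order at least $2$ contains two disjoint outlets, an upper half-plane and a lower half-plane. Together with the pole they form two closed disks that meet only at the pole. This is the usual local structure of horizontal trajectories ([St], section 7, applied to $\omega^2$).

**3.** The same is true at the point $\infty$ for $(\mathbf C,e^zdz)$. This surface is tame, with one logarithmic point and no zero.

Consider an at most countable family of tame surfaces $X_i$, each with a locally finite family of disjoint outlets. Suppose that these outlets are matched in opposite pairs, and that the resulting graph is connected. Delete $\{h>1\}$ from every outlet. We call what remains of $X_i$ its *core*. Paste the cores by translations along the paired curves $\{h=1\}$.

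**Lemma I.3.2.** *The resulting surface $X$ is tame. Its zeros and its logarithmic points are those of the surfaces $X_i$.*

**Proof.** Add to the core of $X_i$ the collars $\{0<h\leq1\}$ of all the outlets paired with its own. We get an open subset of $X$ isomorphic to $X_i$ with the sets $\{h\geq2\}$ removed. A path of length less than $1$ that starts in the core stays in this open set. Hence, for $p$ in the core, the balls of radius $1/3$ about $p$ in $X$ and in $X_i$ are isometric.

A Cauchy sequence eventually lies in some ball $B(p,1/4)$. Therefore every point of $X^*-X$ has a neighborhood that comes from some $X_i^*$, and it is logarithmic.

Conversely, outlets are complete. So a logarithmic point of $X_i$ is at distance at least $1$ from the curves along which we cut. It remains a logarithmic point of $X$, distinct from the others. Finally, outlets contain no zeros and the pasting creates none. $\diamond$

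## I.4) Surfaces with one end.

In this section it is convenient to regard the poles as points of the surface.

**Theorem I.4.1.** *Let $T$ be a surface with one end, let $\Delta:T\to\mathbf Z$ have closed discrete support, and let $0\leq d\leq\infty$. Assume that $d\geq1$, or that $\Delta$ is positive at infinitely many points.*

*Then $T$ has a complex structure and a meromorphic differential with divisor $\Delta$, such that the complement of the poles is tame and has exactly $d$ logarithmic points.*

The main step is to attach all the handles and all the poles to a single logarithmic point. We paste along half-lines, as in the classical construction of the surface of the logarithm and in the grafting of [Bi-PM1], section I.5. Some of the sheets are replaced by surfaces with a handle or a pole.

**Lemma I.4.2.** *Let $0\leq g\leq\infty$, and let $(m_i)$ be an at most countable family of positive integers. There is a Riemann surface $H$, homeomorphic to a plane with a locally finite family of $g$ handles, and a meromorphic differential on $H$ with these properties.*

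*(1) It has no zeros, and its poles have orders $m_i$.*

*(2) The complement of the poles is tame, has exactly one logarithmic point, and contains an outlet which is an upper half-plane.*

**Proof.** We use three kinds of sheets. Each is a closed surface with a meromorphic differential, a base point $p$, and a distinguished double pole $q$.

- The *plane* is $(\overline{\mathbf C},dz)$, with $p=0$ and $q=\infty$.
- The *sheet with a pole of order $m$* is $(\overline{\mathbf C},\,z^m(z-1)^{-m}dz)$, with $p=0$ and $q=\infty$.
- The *sheet with a handle* is $(\mathbf C/\mathbf Z[i],\,(\wp(z)-\wp(1/2))\,dz)$, with $p=1/2$ and $q=0$.

In each case the differential has no zero outside $p$. The complement of the poles is a complete and locally compact length space. By the Hopf-Rinow theorem the distance $r$ from $p$ is a proper function, and there is a distance-minimizing ray from $p$ to the end $q$. This ray does not return to $p$, so it is a straight half-line. We multiply the differential by a complex constant so that the ray has the negative real direction and $\{r<1\}$ is a standard flat cone with apex $p$.

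Choose a sheet $B_j$ for each $j\in\mathbf Z$. At odd indices place $g$ sheets with a handle, and one sheet with a pole of order $m_i$ for each $i$. Use planes at all remaining indices, in particular at all even ones.

Remove $p$ and $q$ from $B_j$ and cut it along its ray. The result is homeomorphic to the strip $\mathbf R\times[j,j+1]$, with at most one handle. Paste the upper side of the cut of $B_j$ to the lower side of the cut of $B_{j+1}$, matching points with the same value of $r$. These identifications are translations. The surface $H$ so obtained has the required topology and satisfies (1).

Away from the poles, the functions $r$ fit together into a $1$-Lipschitz function. The set $\{r<1\}$ is a bi-infinite chain of sectors, so it is the universal cover of the pointed unit disk. Its center $x$ is a logarithmic point.

Let $(y_n)$ be a Cauchy sequence, and put $r_0=\lim r(y_n)$. If $r_0=0$, then $y_n\to x$. Suppose that $r_0>0$. Terms of large index are joined by arbitrarily short paths, on which $r\geq r_0/2$. But a path with $r\geq r_0/2$ that crosses a plane from one side of its cut to the other has length at least $\pi r_0$. Since every second sheet is a plane, the sequence stays in finitely many sheets. In each of these the set $\{r_0/2\leq r\leq2r_0\}$ is compact, so the sequence converges. Thus $x$ is the only point added in the completion.

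The set $\{\operatorname{Im}z\geq1\}$ in any of the planes is the required outlet. $\diamond$

**Proof of Theorem I.4.1.** Let $g$ be the genus of $T$. It is enough to build some surface with one end, of genus $g$, with $d$ logarithmic points and the prescribed number of zeros and poles of each order. Indeed, remove the marked points from that surface and from $T$. Any bijection of the marked points that preserves the orders extends to a homeomorphism of the spaces of ends, and (T2) applies.

We choose a first surface $X_0$ and a finite or infinite sequence of *blocks* $X_1,X_2,\dots$ Each block is a closed surface minus one distinguished point, at which example 2 or 3 of section I.3 applies.

*Case $d\geq1$.* For $X_0$ take the surface of Lemma I.4.2, with $g$ handles and all the prescribed poles. As blocks take $d-1$ copies of $(\mathbf C,e^zdz)$, and one copy of $(\mathbf C,z^kdz)$ for each prescribed zero of order $k$.

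*Case $d=0$.* Take $X_0=(\mathbf C,dz)$. There are infinitely many prescribed zeros. So we can assign $m$ of them to each pole of order $m$, and two of them to each of the $g$ handles, without using any zero twice.

For a pole of order $m$, whose assigned zeros have orders $k_1,\dots,k_m$, the block is $\mathbf C$ with the differential
$$
z^{-m}\prod_{l=1}^m(z-l)^{k_l}\,dz .
$$
Its pole at $\infty$ has order $\sum k_l-m+2\geq2$.

For a handle, whose assigned zeros have orders $k_1,k_2$, take a torus and the points $a_1=k_2t$ and $a_2=-k_1t$, with $t\neq0$ small. By Abel's theorem there is an elliptic function $f$ with divisor
$$
k_1[a_1]+k_2[a_2]-(k_1+k_2)[0].
$$
The block is the torus minus $0$, with the differential $f\,dz$.

For each unassigned zero of order $k$, the block is $(\mathbf C,z^kdz)$.

In both cases we paste an upper half-plane outlet of $X_j$ to a lower half-plane outlet of $X_{j+1}$, for all consecutive indices. By Lemma I.3.2 the result is tame outside the poles. It has the prescribed zeros, poles and logarithmic points.

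It remains to identify its topology. The core of a block is a closed strip with at most one handle. If there is a last block, its core is a closed half-plane with at most one handle. So the cores of $X_1,X_2,\dots$ together form a closed half-plane with a locally finite family of handles, and this replaces a half-plane of $X_0$. We obtain a plane with a locally finite family of $g$ handles, which has one end. $\diamond$

# II. Analytic theory of the ends.

## II.1) Ends without singularities.

We use two classical results.

- A complete oriented Riemannian surface with integrable curvature is conformal to a closed Riemann surface minus finitely many points (Huber [Hu]).
- Let $f$ be holomorphic and without zeros in a pointed disk about $0$. If $\int_\gamma|f\,dz|=\infty$ for every path $\gamma$ tending to $0$, then $f$ has a pole at $0$ ([Os], Lemma 9.6).

**Proposition II.1.1.** *Let $S$ be tame. Let $\varepsilon$ be an end outside the closure of the set formed by the zeros and by the ends at which logarithmic points lie. Then $\varepsilon$ is a puncture, and $\omega$ has a pole there.*

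**Proof.** Choose a canonical subsurface $K$ with smooth boundary, and the component $U$ of $S-K$ leading to $\varepsilon$. We take $K$ so large that $\overline U$ contains no zero and no logarithmic point lies at an end of $U$.

Then $\overline U$ is complete. Otherwise a Cauchy sequence in $\overline U$ would converge to a logarithmic point. The small pointed balls about this point would meet $U$ and miss $K$. They would be contained in $U$, contrary to the choice of $K$.

Attach a disk to $\partial U$ and extend the metric smoothly. We obtain a complete surface whose curvature has compact support. By Huber's theorem, $\varepsilon$ has a neighborhood conformal to a pointed disk. Completeness and the second result above give the pole. $\diamond$

**Corollary II.1.2.** *A tame surface of infinite topological type without logarithmic points has infinitely many zeros. They accumulate at every end that is not a puncture.*

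This proves Conjecture 5.1 of [Fi-RM], without its hypothesis on the ends.

## II.2) Ends of finite area.

**Proposition II.2.1.** *A tame surface of finite area has no logarithmic points and no planar ends. Its zeros accumulate at every end.*

**Proof.** Neighborhoods of logarithmic points and of poles have infinite area. So $S$ is complete, and the last assertion follows from Proposition II.1.1.

Suppose that an end is planar. Take a neighborhood $U$ of it, of genus zero and bounded by one smooth circle. By Koebe's theorem, a neighborhood of $\overline U$ embeds conformally in the sphere. We may therefore write $U=\Omega-F$, where $\Omega\subset\mathbf C$ is a bounded Jordan domain and $F\subset\Omega$ is compact and non-empty.

Write $\omega=f\,dz$ on $U$, and extend $f$ by zero on $F$. Since the area is finite, $f\in L^2(\Omega)$. We show by the usual cut-off argument that $F$ is removable.

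Let $r$ be the flat distance from a point of $S$, and put
$$
\chi_n=\min(1,\max(0,2-r/n)).
$$
These functions have compact support because $S$ is complete, and they tend to $1$. Their Dirichlet integrals are at most $\operatorname{Area}(S)/n^2$. The Dirichlet integral is conformally invariant, so $\partial\chi_n/\partial\bar z\to0$ in $L^2(U)$.

For $\varphi\in C_c^\infty(\Omega)$, the function $\varphi\chi_n$ has compact support in $U$. Integration by parts and the Cauchy-Schwarz inequality give
$$
\int_\Omega f\,\frac{\partial\varphi}{\partial\bar z}
=\lim_n\int_U f\chi_n\frac{\partial\varphi}{\partial\bar z}
=-\lim_n\int_U f\varphi\,\frac{\partial\chi_n}{\partial\bar z}=0 .
$$
By Weyl's lemma, $f|_U$ extends holomorphically to $\Omega$.

Now take a point of $U$ that is closer to $F$ than to $\partial\Omega$. The segment joining it to a nearest point of $F$ is a divergent path in $S$ of finite length. This contradicts completeness. $\diamond$

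# III. Realization on arbitrary surfaces.

## III.1) Decomposition into surfaces with one end.

Consider a configuration that satisfies condition (1) of Theorem I.2.1, with $\Sigma\neq\emptyset$. Fill in the punctures that are outside $\Sigma$. We get a surface
$$
S'=\widehat S-\Sigma
$$
whose space of ends is $\Sigma$. The divisor $\Delta=D-m$ has closed discrete support in $S'$.

**Lemma III.1.1.** *There is a locally finite family of disjoint separating circles in $S'$, avoiding the support of $\Delta$, that cuts $S'$ into pieces with the following properties.*

*(1) Each piece $P$ has exactly one end $\varepsilon_P$. Distinct pieces give distinct ends of $S'$.*

*(2) Every end in $\operatorname{supp}\mu$ is one of the ends $\varepsilon_P$.*

*(3) If $\mu(\varepsilon_P)=0$, then $P$ contains infinitely many points of $\operatorname{supp}D$.*

**Proof.** Let $A\subset\Sigma$ be the union of $\operatorname{supp}\mu$ and the set of accumulation points of $\operatorname{supp}D$. By the definition of $\Sigma$, the set $A$ is dense in $\Sigma$. Choose a finite or infinite sequence $(\varepsilon_j)$ in $A$ that is dense and contains $\operatorname{supp}\mu$. Fix an exhaustion $(K_n)$ of $S'$ by compact sets. All circles below are chosen to avoid the support of $\Delta$.

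We define *regions* by generations. A region is a closed non-compact subsurface bounded by at most one circle. The only region of generation $1$ is $S'$.

Let $R$ be a region of generation $n$. Its ends form a non-empty open subset of $\Sigma$. Let $\varepsilon$ be the first term of $(\varepsilon_j)$ that belongs to this subset. By (T1), the end $\varepsilon$ has a basis of closed neighborhoods
$$
R=R_0\supset R_1\supset R_2\supset\cdots,
$$
where each $R_{i+1}$ lies in the interior of $R_i$ and is bounded by one circle. Let $C_i$ be the closure of $R_i-R_{i+1}$. It is connected and has compact boundary.

Choose a canonical subsurface $C_i^0\subset C_i$ that contains $\partial C_i$ and a neighborhood of $C_i\cap K_n$ in $C_i$. If $C_i$ meets $\operatorname{supp}D$, we require that $C_i^0$ meets it too. The piece associated to $R$ is
$$
P=\bigcup_i C_i^0 .
$$
The closures of the components of the sets $C_i-C_i^0$ are regions of generation $n+1$, the children of $R$.

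The piece $P$ is a chain of compact connected surfaces, so its only end is $\varepsilon$. Every other end of $R$ is an end of exactly one child. This gives (1).

Along a nested sequence of regions, the index of the chosen end increases strictly. Hence $\varepsilon_j$ is chosen no later than generation $j$, which gives (2).

If $\mu(\varepsilon)=0$, then $\operatorname{supp}D$ accumulates at $\varepsilon$. It meets infinitely many $C_i$, and therefore infinitely many $C_i^0$. This gives (3).

Finally, $K_n$ meets no region of generation greater than $n$, and it meets only finitely many children of any given region. So the pieces cover $S'$ and the circles form a locally finite family. $\diamond$

## III.2) The general case.

**Proof of Theorem I.2.1.** Condition (1) is necessary by Proposition II.1.1.

Suppose that $\Sigma$ is empty. A realization is then a meromorphic differential on a closed surface. Condition (2) is necessary by the degree formula and the residue theorem. It is sufficient by (R) when $g\geq1$, and by writing down a rational differential when $g=0$.

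Suppose now that $\Sigma\neq\emptyset$ and that (1) holds. Apply Lemma III.1.1. In each piece $P$, collapse every boundary circle to a point. This gives a surface $T_P$ with one end. Give it the divisor that equals $\Delta$ on $P$ and $-1$ at each new point.

By property (3) of the lemma, Theorem I.4.1 applies with $d=\mu(\varepsilon_P)$. Let $\omega_P$ be the differential it provides. Each circle of the decomposition corresponds to two simple poles, one in each adjacent piece.

The circles are separating, so the adjacency graph of the pieces is a tree. Starting from one piece and moving outwards, multiply the differentials $\omega_P$ by non-zero constants so that the two residues of each pair are opposite. This changes neither the divisors nor tameness.

Choose disjoint and locally finite outlets at these simple poles, and paste them in pairs. Lemma I.3.2 shows that the result is tame outside the remaining poles. The sizes of the constants play no role, because in the pasting we keep a collar of height $1$ of every outlet.

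The core of $T_P$ is homeomorphic to $P$, by a homeomorphism that fixes the support of $\Delta$. These homeomorphisms can be adjusted near the circles so that they agree. Thus the pasted surface is identified with $S'$, and its divisor is $\Delta$.

The small pointed balls about a logarithmic point of $T_P$ lie in its core and leave every compact set. So this point lies at the end $\varepsilon_P$. By properties (1) and (2) of the lemma, each end $\varepsilon$ carries exactly $\mu(\varepsilon)$ logarithmic points. Removing the poles gives the required structure on $S$. $\diamond$

## III.3) The case of finite area.

Half-planes cannot be used here. We use compact pieces instead, and we join adjacent pieces by two or three thin cylinders. The choice between two and three removes a parity obstruction.

**Proof of Theorem I.2.2.** The conditions are necessary by Proposition II.2.1. Assume that they hold, and put $Z=\operatorname{supp}D$.

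*The tree.* An exhaustion by canonical subsurfaces, with boundaries avoiding $Z$, cuts $S$ into compact connected pieces. These are the vertices of a locally finite rooted tree $\mathcal T$, in which every vertex has a child. Let $Z_v$ be the finite set of points of $Z$ in the piece $v$.

We can arrange that
$$
\#Z_v\geq3\deg v\qquad\text{for every }v .
$$
Indeed, at each step of the exhaustion, every complementary component contains infinitely many points of $Z$. We enlarge the subsurface by thin neighborhoods of disjoint arcs that reach as many of these points as we need. It stays canonical, and its number of boundary circles does not change.

Put $s_v=\sum_{z\in Z_v}D(z)$. We give each edge $e$ a weight $b_e\in\{2,3\}$, and we write $b_v$ for the sum of the weights of the edges at $v$. Starting from the root, we choose the weights so that every $s_v-b_v$ is even. This is possible because each vertex has an edge to a child, whose weight is still free. Since $s_v\geq3\deg v\geq b_v$, the equation
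$$
2g_v-2=s_v-b_v
$$
defines an integer $g_v\geq1$.

*The pieces.* Choose positive numbers $t_e$ with $\sum t_e<\infty$. To the edge $e$ attach the list
$$
(t_e,-t_e)\quad\text{if }b_e=2,\qquad (t_e,t_e,-2t_e)\quad\text{if }b_e=3,
$$
on the side of the parent. Attach the opposite list on the side of the child.

By (R), there is a closed surface $X_v$ of genus $g_v$ with a differential that has zeros of orders $D(z)$, $z\in Z_v$, and $b_v$ simple poles. We take the numbers in the lists attached to $v$ as the periods around these poles.

Choose disjoint outlets at the poles. They are half-cylinders with horizontal circumferences, and their complement has finite area. Compose the flat charts of $X_v$ with the map $x+iy\mapsto x+i\delta_vy$, where $\delta_v>0$. We get a new translation structure with the same orders of zeros and the same periods around the poles. The area of the complement of the outlets is multiplied by $\delta_v$. Choose the numbers $\delta_v$ so that these areas have a finite sum.

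*The pasting.* Paste the outlets according to the edges of $\mathcal T$. By Lemma I.3.2 we obtain a complete translation surface $X$. Each outlet contributes a cylinder of height $1$, and the cylinders of the edge $e$ have total area at most $8t_e$. So $X$ has finite area.

Label the zeros of $X$ by $Z$. Both $X$ and $S$ are made of compact connected pieces with adjacency tree $\mathcal T$, and the piece $v$ carries $Z_v$ in both. Hence $X-Z$ and $S-Z$ have the same space of ends, the union of $Z$ and the ends of $\mathcal T$. In this space, points of $Z$ converge to an end of $\mathcal T$ exactly when their vertices do.

Every end of $\mathcal T$ is non-planar in $X$, because $g_v\geq1$ for all $v$. It is non-planar in $S$ by assumption. In particular both surfaces have infinite genus. By (T2) there is a homeomorphism $X\to S$ that respects the labels. $\diamond$

## III.4) Numerical data.

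We now forget the positions of the singularities. Let $n_k$ be the prescribed number of cone points of angle $2\pi(k+1)$, for $k\geq1$. Let $d$ be the prescribed number of cone points of infinite angle. Each of these numbers is finite or countably infinite. Put $N=\sum n_k$.

**Theorem III.4.1.** *A surface $S$ has a tame translation structure with these data exactly in the following cases.*

*(1) $N+d=\infty$, and $S$ is not compact.*

*(2) $N<\infty$, $1\leq d<\infty$, the surface $S$ is not compact, and at most $d$ of its ends are not punctures.*

*(3) $N<\infty$, $d=0$, the surface $S$ has finite type, with genus $g$ and $p$ punctures, and*
$$
\sum kn_k=2g-2\quad\text{if }p=0,\qquad
\sum kn_k\geq2g-2+\max(p,2)\quad\text{if }p\geq1 .
$$

*A non-compact surface has such a structure of finite area if and only if it has no planar end, $N=\infty$ and $d=0$.*

**Proof.** A closed surface has finitely many zeros and no logarithmic points. So $S$ must be non-compact if $N=\infty$ or $d\geq1$.

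Suppose that $S$ is non-compact and $N=\infty$. Take an exhaustion by canonical subsurfaces and pick one point in each piece. This gives a closed discrete set that accumulates at every end. We distribute the prescribed zeros on it, and we choose any $\mu$ of total mass $d$. If instead $d=\infty$, we choose $\mu$ of infinite total mass and with dense support, and any $D$ with the prescribed orders. In both cases $\Sigma=E(S)$, and Theorem I.2.1 gives (1).

If $N$ and $d$ are finite, then $\Sigma=\operatorname{supp}\mu$. For $d\geq1$ this can be any non-empty set of at most $d$ ends, which gives (2). For $d=0$ it is empty. We then need $p$ positive integers whose sum is $\sum kn_k-2g+2$ and is different from $1$. This gives (3).

The last assertion follows from Theorem I.2.2, with the discrete set chosen above. $\diamond$

**Examples.**

**1.** On the Loch Ness monster all data occur, except those with $N<\infty$ and $d=0$. This is the surface studied in [Fi-RM].

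**2.** Jacob's ladder has two ends, both non-planar. It has a tame structure whose only singularities are two cone points of infinite angle. If it has only one point of infinite angle, it must have infinitely many cone points of finite angle. So the answer for the Loch Ness monster does not extend unchanged, even to surfaces without planar ends.

**3.** On the sphere minus a Cantor set, the data that occur are exactly those with infinitely many singularities. None of them occurs with finite area.
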